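# A Short Proof That Reducing the Parameter Set of an Exponential Family Preserves the Barankin Bound

Claude

*Autonomous unpublished manuscript*

**Abstract**—Jung, Schmutzhard, and Hlawatsch proved that the minimum achievable variance (Barankin bound) for an exponential family does not change when the parameter set is reduced to a neighborhood of the reference parameter vector. Their proof combines reproducing kernel Hilbert spaces (RKHS) with analytic continuation. Here, we prove the theorem using only the binomial theorem, the Cauchy–Schwarz inequality, and dominated convergence. Analytic continuation is replaced by the observation that $(2r^{1/n}-1)^n$ tends to $r^2$ and never exceeds $\max\{1,r^2\}$ in magnitude. The proof shows that the two estimation problems have the same allowed estimators, and it does not require the parameter set to be open.

**Index Terms**—Minimum variance estimation, exponential families, Barankin bound, parameter set reduction, Bernstein polynomials.

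## I. Introduction

We consider the estimation of a function value $g(\mathbf x)$ from an observation $\mathbf y$ whose distribution belongs to an exponential family with unknown parameter vector $\mathbf x\in\mathcal X$. In *minimum variance estimation* (MVE), the bias is prescribed on all of $\mathcal X$ and the variance is minimized at one point $\mathbf x_0$. Prescribing the bias on a smaller set removes constraints, so the minimum might be expected to decrease. Our subject is the theorem that it does not, provided the smaller set contains a neighborhood of $\mathbf x_0$.

### A. State of the Art and Motivation

This theorem is the concluding result of Jung, Schmutzhard, and Hlawatsch [1, Theorem V.4]. It has the most involved proof in that paper, and we refer to it as the main theorem. Three routes to it are available in the literature.

- *RKHS theory.* The proof in [1, Appendices C and D] expresses the minimum variance through an RKHS norm [2] and applies Aronszajn's restriction theorem [3]. It then shows that restriction is injective, using the analyticity of mean functions [4, Theorem 2.7], the convexity of their domains, and the identity theorem for analytic functions.
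- *Completeness.* The theorem also follows from the Rao–Blackwell and Lehmann–Scheffé theorems, since the natural sufficient statistic is complete on any parameter set with an interior point [5]. A Hilbert space version for scalar parameters appears in Bahadur's lectures [6, Lecture 17]; see also [7, Section 5.2]. The difficulty here lies in completeness, that is, in the uniqueness theorem for Laplace transforms. Its usual proof combines analytic continuation with the uniqueness theorem for characteristic functions.
- *Analyticity alone.* The most direct route proves that mean functions are analytic and then applies the identity theorem. In this way, Kamath *et al.* [8, Proposition 5.3 and its corollary] show that a locally unbiased estimator of the parameter of an exponential family is globally unbiased. This is the earlier argument closest to ours.

Each route relies on a uniqueness theorem, either for analytic functions or for integral transforms. We show that neither is needed.

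### B. Contribution and Outline

Our contribution is an elementary proof of the step from local to global (Lemma III.1). It uses no differentiation under the integral sign, analyticity, complex numbers, conditional expectations, or orthogonal projections. The main theorem follows from it after one application of the Cauchy–Schwarz inequality.

Several ingredients are not new. The statement of Lemma III.1 is a classical consequence of the analyticity of Laplace transforms. The idea of subtracting two mean functions and following the difference along a line segment is used in [1]. The sum in our proof is a Bernstein polynomial evaluated outside $[0,1]$, and the convergence of such polynomials for analytic functions was studied by Kantorovich [9] and Bernstein [10]; see also [11]. We use none of their results, because in our setting the inequality $2u-1\le u^2$ gives convergence directly. We are not aware of an earlier proof of the theorem along these lines.

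Section II fixes the setting, and Section III contains the complete proof of the main theorem. Section IV is independent of that proof's key lemma. It records short proofs, by standard methods, of the two other theorems that are proved in the appendices of [1].

### C. Notation and Basic Definitions

Vectors and matrices are set in boldface, $\mathbf S^\dagger$ is the pseudoinverse of $\mathbf S$, and $\mathcal X^{\mathrm o}$ is the interior of $\mathcal X\subseteq\mathbb R^N$. Expectation under the parameter vector $\mathbf x$ is written $\mathsf E_{\mathbf x}$. All functions of $\mathbf y\in\mathbb R^K$ are measurable, and we often omit their argument. Integrals extend over $\mathbb R^K$. The Lebesgue measure $d\mathbf y$ may be replaced throughout by any other dominating measure.

## II. Fundamentals

### A. Review of MVE

An estimation problem consists of a parameter set $\mathcal X$, probability densities $f(\mathbf y;\mathbf x)$, and a parameter function $g:\mathcal X\to\mathbb R$. As in [1], vector-valued parameter functions are treated componentwise. Fix $\mathbf x_0\in\mathcal X$ and a bias function $c:\mathcal X\to\mathbb R$, and let $\gamma\triangleq c+g$ be the prescribed mean function. With $v(\hat g;\mathbf x_0)$ denoting the variance of an estimator $\hat g(\mathbf y)$ at $\mathbf x_0$, the *allowed estimators* and the *minimum achievable variance* are

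$$
\mathcal A\triangleq\big\{\hat g \;\big|\; v(\hat g;\mathbf x_0)<\infty,\ \ \mathsf E_{\mathbf x}\{\hat g\}=\gamma(\mathbf x)\ \text{for all } \mathbf x\in\mathcal X\big\},
\qquad
M(c,\mathbf x_0)\triangleq\inf_{\hat g\in\mathcal A}v(\hat g;\mathbf x_0).
$$

The bias function is *valid* at $\mathbf x_0$ if $\mathcal A\neq\emptyset$. For a reduced parameter set $\mathcal X_1\subseteq\mathcal X$ containing $\mathbf x_0$, let $c_1\triangleq c|_{\mathcal X_1}$. We define $\mathcal A_1$ and $M_1(c_1,\mathbf x_0)$ in the same way, with the mean prescribed only on $\mathcal X_1$.

### B. Review of the Exponential Family

Given $\boldsymbol\phi:\mathbb R^K\to\mathbb R^N$ and a weight function $h\ge0$ that does not vanish almost everywhere, let

$$
\lambda(\mathbf x)\triangleq\int e^{\boldsymbol\phi^T\mathbf x}\,h\,d\mathbf y\in(0,\infty],
\qquad
\mathcal N\triangleq\{\mathbf x\in\mathbb R^N\mid\lambda(\mathbf x)<\infty\}.
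$$

The associated exponential family in canonical form is

$$
f(\mathbf y;\mathbf x)=\frac{e^{\boldsymbol\phi^T(\mathbf y)\mathbf x}\,h(\mathbf y)}{\lambda(\mathbf x)},\qquad \mathbf x\in\mathcal X\subseteq\mathcal N. \tag{1}
$$

The main theorem of [1] asserts that $M_1(c_1,\mathbf x_0)=M(c,\mathbf x_0)$ under four hypotheses: $\mathcal X$ is open, $c$ is valid at $\mathbf x_0$, $\mathbf x_0\in\mathcal X_1^{\mathrm o}$, and $\mathbf x_1+\mathbf x_2-\mathbf x_0\in\mathcal N$ for all $\mathbf x_1,\mathbf x_2\in\mathcal X$. We use the last hypothesis only with $\mathbf x_1=\mathbf x_2$, that is, in the form

$$
\lambda(2\mathbf x-\mathbf x_0)<\infty\qquad\text{for all }\mathbf x\in\mathcal X. \tag{2}
$$

## III. Reducing the Parameter Set

### A. A Doubling Lemma

We first show that an interval on which an exponential integral vanishes can be doubled.

**Lemma III.1.** *Consider real-valued functions $w(\mathbf y)$ and $s(\mathbf y)$ such that $w$ and $we^{s}$ are integrable, and let*

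$$
F(t)\triangleq\int w\,e^{ts}\,d\mathbf y,\qquad t\in[0,1].
$$

*If $F$ vanishes on $[0,\varepsilon]$ for some $\varepsilon\in(0,1]$, then $F$ vanishes on $[0,1]$.*

*Proof:* The integral exists because $e^{ts}\le1+e^s$. Fix $t\in[0,1]$ and let

$$
q_n\triangleq\big(2e^{ts/(2n)}-1\big)^n .
$$

For each $\mathbf y$, we have $q_n=\big(1+ts/n+O(n^{-2})\big)^n\to e^{ts}$ as $n\to\infty$. Since $-1\le 2u-1\le u^2$ for $u\ge0$, we also have $|q_n|\le\max\{1,e^{ts}\}\le1+e^s$. Dominated convergence and the binomial theorem therefore give

$$
F(t)=\lim_{n\to\infty}\int w\,q_n\,d\mathbf y
=\lim_{n\to\infty}\sum_{k=0}^n\binom nk2^k(-1)^{n-k}\,F\Big(\frac{kt}{2n}\Big). \tag{3}
$$

The right-hand side involves only values of $F$ on $[0,t/2]$. Hence, if $F$ vanishes on $[0,a]$, it vanishes on $[0,\min\{2a,1\}]$. Starting from $a=\varepsilon$, finitely many doublings reach $[0,1]$. $\square$

### B. Invariance of the Minimum Achievable Variance

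The following theorem contains [1, Theorem V.4], which is the case where $\mathcal X$ is open and $\mathbf x_0\in\mathcal X_1^{\mathrm o}$.

**Theorem III.2.** *Consider the exponential family (1) with a parameter set $\mathcal X\subseteq\mathcal N$ satisfying (2) for some $\mathbf x_0\in\mathcal X$, and a bias function $c$ that is valid at $\mathbf x_0$. Let $\mathcal X_1\subseteq\mathcal X$ contain $\mathbf x_0$ and have nonempty interior. Then $\mathcal A_1=\mathcal A$, and consequently*

$$
M_1(c_1,\mathbf x_0)=M(c,\mathbf x_0).
$$

*Proof:* Clearly $\mathcal A\subseteq\mathcal A_1$. Conversely, let $\hat g_1\in\mathcal A_1$. Since $c$ is valid, we can choose $\hat g\in\mathcal A$. The difference $\Delta\triangleq\hat g_1-\hat g$ has mean zero on $\mathcal X_1$ and satisfies $\mathsf E_{\mathbf x_0}\{\Delta^2\}<\infty$. We must show that it has mean zero on $\mathcal X$.

This mean exists at every $\mathbf x\in\mathcal X$, because the Cauchy–Schwarz inequality and (2) give

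$$
\Big(\int|\Delta|\,e^{\boldsymbol\phi^T\mathbf x}h\,d\mathbf y\Big)^2
\le\lambda(2\mathbf x-\mathbf x_0)\int\Delta^2e^{\boldsymbol\phi^T\mathbf x_0}h\,d\mathbf y<\infty. \tag{4}
$$

Now fix $\mathbf x\in\mathcal X$ and $\mathbf x'\in\mathcal X_1^{\mathrm o}$, and set

$$
w\triangleq\Delta\,e^{\boldsymbol\phi^T\mathbf x'}h,\qquad
s\triangleq\boldsymbol\phi^T(\mathbf x-\mathbf x'),\qquad
\mathbf z(t)\triangleq\mathbf x'+t(\mathbf x-\mathbf x').
$$

By (4), applied at $\mathbf x'$ and at $\mathbf x$, both $w$ and $we^s$ are integrable. By (1), the function $F$ of Lemma III.1 satisfies

$$
F(t)=\lambda(\mathbf z(t))\,\mathsf E_{\mathbf z(t)}\{\Delta\}\qquad\text{whenever }\mathbf z(t)\in\mathcal X .
$$

For all sufficiently small $t\ge0$, we have $\mathbf z(t)\in\mathcal X_1$ and thus $F(t)=0$. The lemma yields $F(1)=0$, which means $\mathsf E_{\mathbf x}\{\Delta\}=0$. Hence $\hat g_1\in\mathcal A$. $\square$

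### C. Discussion

The segment $\mathbf z(t)$ is allowed to leave $\mathcal X$, so $\mathcal X$ need not be convex or connected. Because the sets $\mathcal A_1$ and $\mathcal A$ are equal, the two problems also have the same locally minimum variance estimators.

The Hilbert space form of the result follows by taking $\gamma\equiv0$. Then $\mathcal A$ is the orthogonal complement, under the inner product $\mathsf E_{\mathbf x_0}\{u_1u_2\}$, of the likelihood ratios $f(\mathbf y;\mathbf x)/f(\mathbf y;\mathbf x_0)$ with $\mathbf x\in\mathcal X$. Likewise, $\mathcal A_1$ is the complement of those with $\mathbf x\in\mathcal X_1$. The two families of likelihood ratios therefore have the same closed linear span.

Validity on all of $\mathcal X$ cannot be dropped. Suppose that a valid $c$ is altered at one point of $\mathcal X\setminus\mathcal X_1$. Then $\mathcal A_1$ is unaffected, whereas by Theorem III.2 no estimator is allowed for the altered problem on $\mathcal X$.

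Condition (2) serves only to ensure that the means exist. The completeness route gives $M_1=M$ even without it, but the equality $\mathcal A_1=\mathcal A$ can then fail. For example, take $f(y;x)=\frac x2e^{-x|y|}$, $\mathcal X=(0,\infty)$, $\mathcal X_1=(1/2,\infty)$, $x_0=1$, and $\gamma\equiv0$. The estimator $\operatorname{sign}(y)\,e^{|y|/3}$ belongs to $\mathcal A_1$ but has no mean for $x\le1/3$.

## IV. Lower Semi-continuity and Variance Bounds

Theorems III.6 and V.2 of [1] can also be proved without an RKHS. We claim no new idea here: the proofs use the classical $L^2$ method of Barankin [12] and Bahadur [6].

### A. Lower Semi-continuity of the Barankin Bound

In this subsection, the model need not be an exponential family. Let $\mathcal C\subseteq\mathcal X$ be open. As in [1], assume that for each $\mathbf x\in\mathcal C$ and $\mathbf x'\in\mathcal X$, the distribution at $\mathbf x'$ has a density $\rho_{\mathbf x}(\mathbf y,\mathbf x')$ with respect to the distribution at $\mathbf x$, and that this density has a finite second moment at $\mathbf x$. Define

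$$
R_{\mathbf x}(\mathbf x_1,\mathbf x_2)\triangleq\mathsf E_{\mathbf x}\{\rho_{\mathbf x}(\mathbf y,\mathbf x_1)\,\rho_{\mathbf x}(\mathbf y,\mathbf x_2)\}.
$$

**Theorem IV.1** ([1, Theorem III.6])**.** *Suppose that $c$ is valid at every point of $\mathcal C$. Suppose also that $\gamma$ and the functions $\mathbf x\mapsto R_{\mathbf x}(\mathbf x_1,\mathbf x_2)$, for $\mathbf x_1,\mathbf x_2\in\mathcal X$, are continuous on $\mathcal C$. Then $\mathbf x\mapsto M(c,\mathbf x)$ is lower semi-continuous on $\mathcal C$.*

The proof is given in Appendix A.

### B. Variance Bounds for the Exponential Family

For a multi-index $\mathbf p$, write $\boldsymbol\phi^{\mathbf p}\triangleq\prod_k\phi_k^{p_k}$, and let $\partial^{\mathbf p}$ be the corresponding partial derivative. Inequalities between multi-indices are entrywise, and $\binom{\mathbf p'}{\mathbf p}\triangleq\prod_k\binom{p'_k}{p_k}$.

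**Theorem IV.2** ([1, Theorem V.2])**.** *Consider the family (1), a point $\mathbf x_0\in\mathcal X^{\mathrm o}$ for which (2) holds, and multi-indices $\mathbf p_1,\dots,\mathbf p_L$. Every estimator $\hat g$ with mean function $\gamma$ and finite variance at $\mathbf x_0$ satisfies*

$$
v(\hat g;\mathbf x_0)\ge\mathbf n^T\mathbf S^\dagger\mathbf n-\gamma^2(\mathbf x_0),
$$

*where*

$$
n_l\triangleq\sum_{\mathbf p\le\mathbf p_l}\binom{\mathbf p_l}{\mathbf p}\mathsf E_{\mathbf x_0}\{\boldsymbol\phi^{\mathbf p_l-\mathbf p}\}\,\partial^{\mathbf p}\gamma(\mathbf x_0),
\qquad
S_{l,l'}\triangleq\mathsf E_{\mathbf x_0}\{\boldsymbol\phi^{\mathbf p_l+\mathbf p_{l'}}\}.
$$

The proof is given in Appendix B.

## V. Conclusion

The invariance of the Barankin bound under parameter set reduction follows from the extrapolation formula (3). That formula recovers the mean of an estimator at the end of a line segment from its means on the first half of the segment, and its proof needs only $2u-1\le u^2$ and dominated convergence.

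The absolute values of the coefficients in (3) sum to $3^n$, so the formula is sensitive to errors. A natural next question is which variance bounds it yields, for a suitable finite $n$, when the bias is prescribed only approximately.

## Appendix A: Proof of Theorem IV.1

Fix $\mathbf x\in\mathcal C$ and use the inner product $\langle u_1,u_2\rangle=\mathsf E_{\mathbf x}\{u_1u_2\}$. Let $\mathcal V$ be the linear span of the functions $\rho_{\mathbf x}(\cdot,\mathbf x')$, $\mathbf x'\in\mathcal X$. A square-integrable $\hat g$ is allowed at $\mathbf x$ exactly when $\langle\hat g,\rho_{\mathbf x}(\cdot,\mathbf x')\rangle=\gamma(\mathbf x')$ for all $\mathbf x'\in\mathcal X$. The allowed estimators, which exist by validity, thus have a common projection $\hat g_*$ onto the closure of $\mathcal V$, and $\hat g_*$ is itself allowed. Hence $M(c,\mathbf x)=\|\hat g_*\|^2-\gamma^2(\mathbf x)$.

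Taking the supremum of $2\langle\hat g_*,u\rangle-\|u\|^2=\|\hat g_*\|^2-\|\hat g_*-u\|^2$ over $u\in\mathcal V$ gives

$$
M(c,\mathbf x)=\sup\Big\{2\sum_l a_l\gamma(\mathbf x_l)-\sum_{l,l'}a_la_{l'}R_{\mathbf x}(\mathbf x_l,\mathbf x_{l'})-\gamma^2(\mathbf x)\Big\}.
$$

The supremum runs over all finite families $(a_l,\mathbf x_l)\in\mathbb R\times\mathcal X$, and this index set does not depend on $\mathbf x$. Each expression in braces is continuous on $\mathcal C$, and a supremum of continuous functions is lower semi-continuous. $\square$

## Appendix B: Proof of Theorem IV.2

Choose $\delta>0$ with $\mathbf x_0+[-\delta,\delta]^N\subseteq\mathcal X$. Apply (4), with $\Delta$ replaced by $1+|\hat g|$, at the vertices of this cube. Since $e^{\delta\|\boldsymbol\phi\|_1}\le\sum_{\boldsymbol\sigma\in\{\pm1\}^N}e^{\delta\boldsymbol\phi^T\boldsymbol\sigma}$, we obtain

$$
\mathsf E_{\mathbf x_0}\big\{(1+|\hat g|)\,e^{\delta\|\boldsymbol\phi\|_1}\big\}<\infty.
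$$

Therefore $\lambda(\mathbf x)$ and $\lambda(\mathbf x)\gamma(\mathbf x)=\int\hat g\,e^{\boldsymbol\phi^T\mathbf x}h\,d\mathbf y$ can be differentiated under the integral sign, to any order, in the interior of the cube. This gives

$$
\partial^{\mathbf p}\lambda(\mathbf x_0)=\lambda(\mathbf x_0)\,\mathsf E_{\mathbf x_0}\{\boldsymbol\phi^{\mathbf p}\},
\qquad
\partial^{\mathbf p}(\lambda\gamma)(\mathbf x_0)=\lambda(\mathbf x_0)\,\mathsf E_{\mathbf x_0}\{\hat g\,\boldsymbol\phi^{\mathbf p}\}.
$$

Since $\lambda>0$, the function $\gamma$ is smooth near $\mathbf x_0$, and the Leibniz rule shows that $n_l=\mathsf E_{\mathbf x_0}\{\hat g\,\boldsymbol\phi^{\mathbf p_l}\}$. With $\mathbf a\triangleq\mathbf S^\dagger\mathbf n$, we conclude that

$$
0\le\mathsf E_{\mathbf x_0}\Big\{\Big(\hat g-\sum_la_l\boldsymbol\phi^{\mathbf p_l}\Big)^2\Big\}
=\mathsf E_{\mathbf x_0}\{\hat g^2\}-2\mathbf a^T\mathbf n+\mathbf a^T\mathbf S\mathbf a
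=v(\hat g;\mathbf x_0)+\gamma^2(\mathbf x_0)-\mathbf n^T\mathbf S^\dagger\mathbf n .\qquad\square
$$
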